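\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\title[Recurrent foliations and the Martin boundary]{Recurrent foliations need not embed in the Martin boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove a conjecture of Cordes, Dussaule and Gekhtman, according to which the recurrent foliations of a surface embed in the Martin boundary of a finitely supported random walk on its mapping class group. For every nonexceptional surface and a dense set of such walks, including some simple random walks, we construct a recurrent Teichm\"uller ray along which the Martin kernels do not converge. Continuum many minimal harmonic functions lie over its endpoint. Our main estimate shows that the rate at which a conditioned walk twists about a curve is transmitted, almost without loss, through the thick part of Teichm\"uller space.
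\end{abstract}
\maketitle

\section{Introduction}

A basic problem about a random walk on a group is to describe its Martin boundary in geometric terms. Call a probability measure $\mu$ on a group $\Gamma$ \emph{admissible} if its support is finite and generates $\Gamma$ as a semigroup. Let $\G$ be its Green function. The \emph{Martin compactification} is the closure of the set of kernels $K(\cdot,y)=\G(\cdot,y)/\G(e,y)$, $y\in\Gamma$, for pointwise convergence. Its boundary $\partial_{\mathcal M}\Gamma$ consists of positive harmonic functions.

For hyperbolic groups, Ancona \cite{An} identified $\partial_{\mathcal M}\Gamma$ with the Gromov boundary. For relatively hyperbolic groups, Gekhtman, Gerasimov, Potyagailo and Yang \cite{GGPY} proved that $\partial_{\mathcal M}\Gamma$ maps onto the Bowditch boundary, with exactly one point over each conical point.

In this paper $\Gamma=\mathrm{Mod}(S)$ is the mapping class group of an orientable surface of genus $g$ with $p$ punctures, where $3g-3+p\ge2$. Fix a point $o$ of Teichm\"uller space. A foliation $\xi\in\PMF$ is \emph{recurrent} if a Teichm\"uller ray with vertical foliation $\xi$ returns to a compact part of moduli space at arbitrarily large times. The set $\mathcal R$ of recurrent foliations is the analogue of the conical limit set. Its points are uniquely ergodic \cite{Ma}, and it carries the hitting measure of the walk, which is a model of the Poisson boundary \cite{KM}.

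Cordes, Dussaule and Gekhtman \cite{CDG} embedded the Morse boundary of $\Gamma$ in $\partial_{\mathcal M}\Gamma$. If $\varphi$ is pseudo-Anosov with attracting foliation $\varphi^+$, their map sends $g\varphi^+$ to $\lim_m g\varphi^m$. They proposed the following extension \cite[Section 2.2]{CDG}.

\medskip
\noindent{\bf Conjecture.} \emph{The set $\mathcal R$ embeds in the Martin boundary.}
\medskip

More recently, Liu and Yang \cite{LY} obtained a positive result for generic directions. For geometric actions with contracting elements, they embed a full measure set of boundary points in the minimal Martin boundary. We show that the conjecture itself is false.

Let $D(x,y)=-\log\big(\G(x,y)/\G(e,e)\big)$ be the Green metric \cite{BB}, and put $\ell(g)=\lim_n D(e,g^n)/n$. Call a curve \emph{non-dividing} if it is nonseparating or bounds a twice punctured disc. We consider measures with the following property.

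\begin{itemize}
\item[$(*)$] There are distinct disjoint non-dividing curves $\gamma_1,\gamma_2$ and Dehn twists $a_i=T_{\gamma_i}^{\pm1}$ such that $\ell(a_1a_2)<\ell(a_1)+\ell(a_2)$.
\end{itemize}

The non-strict inequality always holds, because $a_1$ and $a_2$ commute.

\begin{theorem}\label{main}
Let $\mu$ be an admissible measure satisfying $(*)$, and let $\varphi\in\Gamma$ be pseudo-Anosov. There are a Teichm\"uller ray with vertical foliation $\xi$ and elements $g_k\in\Gamma$ such that the points $g_ko$ tend to infinity within bounded distance of the ray. In particular $\xi\in\mathcal R$. Moreover:
\begin{itemize}
\item[a)] The sequence $(g_k)$ does not converge in the Martin compactification.
\item[b)] Continuum many minimal points of $\partial_{\mathcal M}\Gamma$ are limits of sequences $(y_k)$ with $y_ko\to\xi$ in the Thurston compactification.
\item[c)] We have $g_k\varphi^+\to\xi$ in $\PMF$. However, if $\zeta_k\in\partial_{\mathcal M}\Gamma$ is any accumulation point of $(g_k\varphi^m)_{m\ge0}$, then $(\zeta_k)$ does not converge.
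\end{itemize}
\end{theorem}

The conjecture does not specify how the embedding should be tied to the group. One can ask that it be given by limits along rays, as for conical points, or that it continuously extend the map on Morse directions. Parts a) and c) rule out both.

\begin{corollary}
Suppose that $\mu$ satisfies $(*)$. No map $\Phi:\mathcal R\to\partial_{\mathcal M}\Gamma$ has either of the following properties:
\begin{itemize}
\item[a)] $g_k\to\Phi(\xi)$ whenever $g_ko$ tends to infinity within bounded distance of a ray with vertical foliation $\xi$;
\item[b)] $\Phi$ is continuous and agrees with the map of \cite{CDG} on the attracting foliations of pseudo-Anosov elements.
\end{itemize}
\end{corollary}

Our second result shows that measures satisfying $(*)$ are dense in total variation.

\begin{theorem}\label{dense}
For every admissible $\mu_0$ and every $\ve\in(0,1)$ there is $s\in\Gamma$ such that $(1-\ve)\mu_0+\frac\ve2(\delta_s+\delta_{s^{-1}})$ satisfies $(*)$. In particular, every finite symmetric generating set of $\Gamma$ can be enlarged by one pair $s^{\pm1}$ so that the conjecture fails for the simple random walk. Among admissible measures with a given support, $(*)$ is an open condition.
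\end{theorem}

We do not know whether every admissible measure satisfies $(*)$.

The elements $g_k$ are alternating products $f_1^{n_1}f_2^{n_2}f_1^{n_3}\cdots$, where $f_i$ is pseudo-Anosov on the complement of $\gamma_i$. The two subsurfaces fill $S$, so the ray is thick at each change of letter. A conditioned walk passes from the flat $\langle a_1,f_1\rangle$ to the flat $\langle a_2,f_2\rangle$ through the flat $\langle a_1,a_2\rangle$. Its slopes in the first two flats are related by a law of refraction, which is invertible by $(*)$. So the slope at the far end of the path determines the slope near its beginning.

This is a probabilistic counterpart of a phenomenon found by Croke and Kleiner \cite{CK} in nonpositively curved graph manifolds, where an arc of geodesic rays can cross the same sequence of blocks. To confine random paths we play the spectral gap against the length of detours, one scale at a time, as in \cite{GGPY}; see also \cite{MS,CDG}. Inside a flat we use exponential tilting, following Ney and Spitzer \cite{NS}. Generators made of long products of twists were used by Rafi and Verberne \cite{RV} to produce badly behaved word geodesics.

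\section{Random walks and the Green metric}

Fix an admissible measure $\mu$. Let $d$ be the word metric defined by its support, and put $\|g\|=d(e,g)$. The letters $c,C$ denote positive constants that may change from line to line.

Let $P$ be the Markov operator on $\ell^2(\Gamma)$. Since $\Gamma$ is nonamenable, $\|(I+P)/2\|<1$ by Kesten's theorem \cite{Ke}, applied to the product of this operator with its adjoint. Consequently, for some $r>1$,
\begin{equation}\label{gap}
\sum_{n\ge0}r^n\mu^{*n}(g)\le C\qquad(g\in\Gamma).
\end{equation}
The quantity $e^{-D(x,y)}$ is the probability of ever reaching $y$ from $x$. So $D$ is nonnegative and left invariant, and satisfies the triangle inequality. It need not be symmetric. By \eqref{gap} and admissibility,
\[c\,d(x,y)-C\le D(x,y)\le C\,d(x,y).\]

The \emph{weight} of a finite path is the product of the $\mu$-masses of its steps. The total weight of the paths from $x$ to $y$ is $\G(x,y)$. Normalizing gives a probability measure $\PP_{x,y}$, the \emph{bridge} from $x$ to $y$. The \emph{defect} of a point $w$ for this bridge is
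\[D(x,w)+D(w,y)-D(x,y).\]
An event is \emph{hereditary} if it holds for a path whenever it holds for an initial segment of that path.

\begin{lemma}\label{bridge}
\begin{itemize}
\item[a)] $\PP_{x,y}(\mathrm{length}\ge t)\le Ce^{Cd(x,y)-ct}$.
\item[b)] A point of defect $\Delta$ is visited with probability $e^{-\Delta}$.
\item[c)] The bridge is a Markov chain, possibly stopped at $y$, which takes each step in the support of $\mu$ with probability at least $c$.
\item[d)] For $Z\subset\Gamma$ and a hereditary event $\mathcal E$,
\[\PP_{x,y}(\mathcal E^c)\le\PP_{x,y}(\text{the path misses }Z)+\sup_{w\in Z}\PP_{x,w}(\mathcal E^c).\]
\end{itemize}
\end{lemma}

\begin{proof}
Part a), which is a form of \cite[Proposition 2.3]{GGPY}, follows from \eqref{gap} and $\G(x,y)\ge e^{-Cd(x,y)}$. For b), cut the path at its first visit to the point. For c), the transition probabilities are $\mu(z^{-1}z')\G(z',y)/\G(z,y)$, and $\G(z',y)/\G(z,y)\ge e^{-D(z',z)}$. For d), note that if we condition on the last visit to $Z$ being at $w$, then the segment up to that visit has law $\PP_{x,w}$.
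\end{proof}

Let $A\cong\Z^2$ be an undistorted subgroup. By subadditivity, $\ell|_A$ extends to a norm $N_A$ on $\R^2$, possibly asymmetric, and
\begin{equation}\label{shape}
N_A(v)\le D(e,v)\le N_A(v)+o(|v|)\qquad(v\in A).
\end{equation}
Its dual ball $\Omega_A=\{u:\ u\cdot v\le N_A(v)\text{ for all }v\}$ is compact and convex, with $0$ in its interior. If $a$ is a basis element of $A$, the projection of $\Omega_A$ to the corresponding axis is $[-\ell(a^{-1}),\ell(a)]$.

\section{Background on mapping class groups}\label{back}

Subsurfaces are connected and essential; annuli are allowed and pairs of pants are not. The curve graph $\mathcal C(W)$ of a subsurface $W$ is hyperbolic, and pseudo-Anosov classes of $W$ act on it loxodromically \cite{MM1}. Fix a marking of $S$. For $x\in\Gamma$ let $\pi_W(x)$ be the projection to $\mathcal C(W)$ of its translate by $x$. Write $d_W$ for distances between projections. We use the following facts from \cite{MM2,Be}, where $M$ is a large constant.

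\begin{itemize}
\item[(P1)] $d_W(x,y)\le Md(x,y)+M$. For a fixed curve $\gamma$, the distance $d_W(x,\gamma)$ is bounded uniformly over all $x$ fixing $\gamma$ and all $W$ cut by $\gamma$.
\item[(P2)] If $W\subsetneq Y$ and $d_W(x,y)>M$, then every geodesic from $\pi_Y(x)$ to $\pi_Y(y)$ passes within $M$ of $\partial W$.
\item[(P3)] If $W$ and $Y$ overlap, then $\min\{d_W(x,\partial Y),d_Y(x,\partial W)\}\le M$.
\item[(P4)] For every sufficiently large $B$, the distance $d(x,y)$ is comparable, up to multiplicative and additive constants, to the sum of those $d_W(x,y)$ that exceed $B$.
\end{itemize}

Let $\gamma$ be non-dividing and $a=T_\gamma^{\pm1}$. Exactly one component $Y$ of $S\setminus\gamma$ is not a pair of pants. Let $f$ be supported on the union of $Y$ and an annulus about $\gamma$, and pseudo-Anosov on $Y$. We call $A=\langle a,f\rangle$ a \emph{flat}. We identify $a^mf^j$ with $(m,j)\in\Z^2$ and call $m/j$ its \emph{slope}. Projecting to $Y$ and to $\gamma$ shows that $A$ is undistorted. The group generated by twists about two disjoint curves is undistorted for the same reason.

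Let $\varrho>1$ be the dilatation of $f$ on $Y$. Let $\nu^\pm$ be its invariant measured foliations, with $f\nu^\pm=\varrho^{\pm1}\nu^\pm$ and $i(\nu^+,\nu^-)=1$. Then, for every measured foliation $\omega$,
\begin{equation}\label{ns}
\varrho^{-n}f^{\pm n}\omega\longrightarrow i(\omega,\nu^\mp)\,\nu^\pm\qquad(n\to\infty);
\end{equation}
see \cite[Appendix]{Iv}. The convergence is uniform on compact sets, since $i(f^{n}\omega,\alpha)=i(\omega,f^{-n}\alpha)$ for each curve $\alpha$.

Take $|m|\le Cj$. The length of $\alpha$ at the point $a^mf^jo$ differs from the length of $f^{-j}\alpha$ at $o$ by $O(j\,i(\alpha,\gamma))$. So \eqref{ns} also gives
\begin{equation}\label{thurston}
a^mf^jo\longrightarrow[\nu^+]\qquad(j\to\infty,\ |m|\le Cj)
\end{equation}
in the Thurston compactification.

Two measured foliations \emph{fill} if no nonzero measured foliation has zero intersection with both. This is an open condition. Such a pair is realized as the horizontal and vertical foliations of a unique quadratic differential, which depends continuously on the pair \cite{GM,HM}.

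Now take distinct disjoint non-dividing curves $\gamma_1,\gamma_2$, with associated $Y_i,f_i,\nu_i^\pm$. Each curve is essential and nonperipheral in the subsurface of the other. A foliation with zero intersection with $\nu_1^-$ is a nonnegative combination of $\nu_1^-$ and $\gamma_1$, and similarly for the other three foliations. It follows that
\begin{equation}\label{fill}
\nu_1^\pm\text{ and }\nu_2^\pm\text{ fill, for all choices of signs.}
\end{equation}

\section{Proof of Theorem \ref{main}: geometric part}\label{geom}

In this section $A=\langle a,f\rangle$ is a flat. We also allow the case where $Y=S$, $f$ is pseudo-Anosov and $A=\langle f\rangle$. In that case all references to $a$ and $\gamma$ are to be omitted.

Define the \emph{height} $h(x)$ of $x\in\Gamma$ to be an integer $j$ minimizing $d_Y(x,f^j)$. By hyperbolicity,
\begin{equation}\label{height}
|h(x)-h(y)|\le Cd_Y(x,y)+C,\qquad h(a^mf^jx)=h(x)+j+O(1).
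\end{equation}
By (P1), $h$ is coarsely Lipschitz on $\Gamma$, and it is bounded on the stabilizer of any given curve that cuts $Y$.

The next lemma says that height can change quickly only near $A$. For $Y=S$ this is the contraction property of \cite{Be,DR}.

\begin{lemma}\label{contract}
There is $C_0$ such that $|h(x)-h(y)|\ge C_0$ implies $d(x,A)\le C_0d(x,y)+C_0$.
\end{lemma}

\begin{proof}
Fix a large integer $b$. If $C_0$ is large, a geodesic from $\pi_Y(x)$ to $\pi_Y(y)$ passes uniformly close to $\pi_Y(f^i)$ and then to $\pi_Y(f^j)$, for some $i,j$ with $|i-j|=b$. Choose $z=a^mf^i$ with $d_\gamma(x,z)\le C$. By (P4), it suffices to prove that
\[d_W(x,z)\le d_W(x,y)+C\quad\text{for all }W.\]
This is clear for the annulus about $\gamma$ and for $W=Y$.

Suppose that $W\subsetneq Y$. Then $d_W(z,f^i)\le C$, and we may assume $d_W(x,f^i)>M$. By (P2), $\partial W$ is close to a geodesic from $\pi_Y(x)$ to $\pi_Y(f^i)$. As $b$ is large, it is far from the geodesics joining $\pi_Y(f^j)$ to $\pi_Y(y)$. Hence $d_W(f^j,y)\le M$. Since $d_W(f^i,f^j)\le Mb+M$, the inequality follows.

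Every remaining $W$ is cut by $\gamma$, so $d_W(z,\gamma)\le C$. Either $W=S$ or $W$ overlaps $Y$. If $W=S$, then (P2) puts $\gamma$ close to a geodesic from $\pi_S(x)$ to $\pi_S(y)$, because $d_Y(x,y)$ is large. If $W$ overlaps $Y$, we may assume $d_W(x,\gamma)>M$. Then (P3) gives $d_Y(x,\partial W)\le M$. Hence $d_Y(y,\partial W)>M$, and so $d_W(y,\gamma)\le M$. In both cases the inequality follows.
\end{proof}

For an interval $J$, put $A_J=\{a^mf^j:\ m\in\Z,\ j\in J\}$.

\begin{proposition}\label{barrier}
For each $R$ there are $c,C>0$ with the following property. Let $J$ be an interval of length $t\ge1$ lying between $h(x)$ and $h(y)$, and suppose that $d(x,y)\le Rt$. Then:
\begin{itemize}
\item[a)] The bridge from $x$ to $y$ misses $A_J$ with probability at most $Ce^{-ct}$.
\item[b)] With probability at least $1-Ce^{-c\sqrt t}$, it meets $A_J$ and every point of $A$ that it visits has defect at most $\sqrt t$.
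\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $t$ is large. By Lemma \ref{bridge}a), outside an event of probability $Ce^{-ct}$ the path has length at most $R_1t$, where $R_1$ depends only on $R$. Such a path has a subpath whose heights lie in the middle half of $J$ and whose endpoints differ in height by at least $t/3$.

Cut this subpath into blocks of $q$ steps, the last one possibly shorter, and put $r=C_0q+C_0$. By Lemma \ref{contract}, a block starting at distance greater than $r$ from $A$ changes the height by less than $C_0$. Fix $q$ so large that these blocks account for a total change of at most $t/6$. Each other block changes the height by at most $Cq$. So the path makes at least $ct$ visits to the set $V$ of points that are within $r$ of $A$ and have height in the middle half of $J$.

Each point of $V$ is joined to $A_J$ by a path of positive weight and bounded length. By Lemma \ref{bridge}c), the bridge follows that path with probability bounded below. By the Markov property, the probability of making $ct$ visits to $V$ without meeting $A_J$ is exponentially small in $t$. This proves a).

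The ball of radius $R_1t$ about $x$ contains at most $Ct^2$ points of $A$. By Lemma \ref{bridge}b), the probability of visiting one of them with defect greater than $\sqrt t$ is at most $Ct^2e^{-\sqrt t}$. This proves b).
\end{proof}

\section{Proof of Theorem \ref{main}: probabilistic part}

\subsection{The Green metric on a flat}
Let $A=\langle a,f\rangle$ be a flat, and write $N=N_A$ and $\Omega=\Omega_A$. For $-\ell(a^{-1})<\beta<\ell(a)$ put
\[\lambda(\beta)=\max\{\lambda:\ (\beta,\lambda)\in\Omega\},\qquad E_\beta(m,j)=N(m,j)-\beta m-\lambda(\beta)j\ \ge0.\]

\begin{lemma}\label{smooth}
The function $\lambda$ is analytic and $\lambda''<0$. Thus $\sigma=-\lambda'$ is an increasing diffeomorphism onto an open interval. For $\beta$ in a compact set, $j\ge1$ and $\Delta=|m/j-\sigma(\beta)|$, we have
\begin{equation}\label{excess}
cj\min(\Delta,\Delta^2)\le E_\beta(m,j)\le Cj\Delta^2.
\end{equation}
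If $v=(m,j)\in A$ has $j\ge1$ and slope in a compact subset of the range of $\sigma$, then
\begin{equation}\label{rate}
D(e,v)\le N(v)+C\sqrt j.
\end{equation}
\end{lemma}

\begin{proof}
Let $p(v)$ be the probability that the walk started at $e$ first returns to $A$ at $v$. Then $\G(e,v)=\sum_{k\ge0}p^{*k}(v)$ for $v\in A$. In particular, the support of $p$ spans $\R^2$. Put $\hat p(u)=\sum_vp(v)e^{u\cdot v}$.

We first show that $\hat p$ is finite near $u=(\beta,\lambda(\beta))$. By \eqref{shape}, $\G(e,v)\le Ce^{-N(v)}$. Since $-\ell(a^{-1})<\beta<\ell(a)$, there is $\eta>0$ such that $N(v)-u\cdot v\ge c|v|$ whenever $v=(m,j)$ has $|j|\le\eta|v|$. If $|j|>\eta|v|$, apply Proposition \ref{barrier}a) to the middle third of the interval between $0$ and $j$. It gives $p(v)\le Ce^{-c|v|}\G(e,v)$. In both cases $p(v)e^{u\cdot v}\le Ce^{-c|v|}$, as required.

For $u'$ near $u$ we have $\sum_v\G(e,v)e^{u'\cdot v}=\sum_k\hat p(u')^k$. This series converges if $u'$ is interior to $\Omega$. Conversely, its convergence implies $u'\in\Omega$. So near $u$ the interior of $\Omega$ is $\{\hat p<1\}$, and by continuity $\hat p(\beta,\lambda(\beta))=1$.

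The points just below $u$ are interior to $\Omega$ and $\hat p$ is convex, so $\partial_2\hat p(u)>0$. The Hessian of $\hat p$ is positive definite. The implicit function theorem now shows that $\lambda$ is analytic, that $\lambda''<0$, and that
\[\nabla\hat p(u)=\partial_2\hat p(u)\,(\sigma(\beta),1).\]

The function $L(s)=N(s,1)=\sup_\beta(\beta s+\lambda(\beta))$ is convex and Lipschitz. On the range of $\sigma$ it is smooth, with $L'(\sigma(\beta))=\beta$ and $L''>0$. This gives \eqref{excess}.

Finally, let $v$ have slope $\sigma(\beta)$, so that $N(v)=u\cdot v$. The probability measure $p(w)e^{u\cdot w}$ has mean $\nabla\hat p(u)$, and its variance is bounded locally uniformly in $\beta$. By Chebyshev's inequality, after $k=\lfloor j/\partial_2\hat p(u)\rfloor$ steps the corresponding walk is within $C\sqrt j$ of $v$ with probability at least $1/2$. So some $w$ with $|w-v|\le C\sqrt j$ satisfies $\G(e,w)e^{u\cdot w}\ge c/j$. This implies \eqref{rate}.
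\end{proof}

We now show that a bridge keeps its slope through arbitrarily many scales.

\begin{lemma}\label{descent}
Let $\Sigma$ be a compact subset of the range of $\sigma$. For every $\ve>0$ there are $\delta,T_0>0$ with the following property. Suppose that
\[s\in\Sigma,\qquad t\ge T_0(1+\|x\|),\qquad j>4t,\qquad d(z,a^{\lfloor sj\rfloor}f^j)\le\delta j.\]
Then, with probability at least $1-\ve$, the bridge from $x$ to $z$ visits a point of $A_{[t,4t]}$ whose slope is within $\ve$ of $s$.
\end{lemma}

\begin{proof}
Fix a compact neighborhood $\Sigma'$ of $\Sigma$ in the range of $\sigma$. Consider $v=(m,j)\in A$ with $j>4t$ and slope $\sigma(\beta)\in\Sigma'$, and an endpoint $z$ with $b=d(z,v)\le\delta j$. Put $u=(\beta,\lambda(\beta))$.

If $\delta$ is small and $T_0$ is large, Proposition \ref{barrier} applies to $J=[j/4,j/2]$. With probability at least $1-Ce^{-c\sqrt j}$, the bridge visits some $w\in A_J$ of defect at most $\sqrt j$. By \eqref{shape} and \eqref{rate},
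\begin{align*}
N(w)+u\cdot(v-w)&\le D(e,w)+D(w,v)\\
&\le D(e,v)+\sqrt j+C(\|x\|+b)\le u\cdot v+C(\sqrt j+\|x\|+b).
\end{align*}
Thus $E_\beta(w)\le C(\sqrt j+\|x\|+b)$. By \eqref{excess}, the slopes of $w$ and $v$ differ by at most
\[C\Big(\frac{\sqrt j+\|x\|+b}{j}\Big)^{1/2}.\]

Start with $v=a^{\lfloor sj\rfloor}f^j$. Using Lemma \ref{bridge}d), repeat the argument with $z=v=w$ and $b=0$, until the second coordinate lies in $[t,4t]$. This coordinate is at least halved at each step. So the failure probabilities add up to at most $Ce^{-c\sqrt t}$, and the total change of slope is at most $C(\delta^{1/2}+t^{-1/4}+T_0^{-1/2})$. For small $\delta$ and large $T_0$, all slopes stay in $\Sigma'$ and both sums are less than $\ve$.
\end{proof}

\subsection{Choice of two flats}
From now on we assume $(*)$. Let $Q=\langle a_1,a_2\rangle$, and choose flats $A_i=\langle a_i,f_i\rangle$, with functions $\lambda_i,\sigma_i$ as above.

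By $(*)$, the point $(\ell(a_1),\ell(a_2))$ does not belong to $\Omega_Q$. The upper boundary of $\Omega_Q$ is the graph of a concave function with maximum $\ell(a_2)$. The largest point $\beta_*$ at which this maximum is attained therefore satisfies $\beta_*<\ell(a_1)$. Let $I$ be the open arc of the graph lying over $(\beta_*,\ell(a_1))$.

Along $I$, the second coordinate strictly decreases as the first increases. Every $\theta=(\beta_1,\beta_2)\in I$ satisfies $-\ell(a_i^{-1})<\beta_i<\ell(a_i)$. It also has an outer normal $\mathbf n$ with both coordinates positive, so that
\begin{equation}\label{normal}
N_Q(\mathbf n)=\theta\cdot\mathbf n.
\end{equation}
On compact subarcs, the ratio of the coordinates of $\mathbf n$ is bounded above and below.

Put $s_i(\theta)=\sigma_i(\beta_i)$. Each $s_i$ is a homeomorphism from $I$ onto an open interval. As $\beta_1$ grows, $s_1$ increases and $s_2$ decreases. Choose $\theta^1,\theta^2\in I$, with $\theta^1$ to the right of $\theta^2$, such that $s_i(\theta^i)=p_i/q_i$ is rational, with $q_i>0$. Replace $f_i$ by $a_i^{p_i}f_i^{q_i}$. This replaces $s_i$ by $q_is_i-p_i$. If $\Theta\subset I$ is the closed arc between $\theta^2$ and $\theta^1$, we now have
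\begin{equation}\label{signs}
s_i(\theta^i)=0,\qquad s_i\le0\text{ on }\Theta\qquad(i=1,2).
\end{equation}

\subsection{Passing from one flat to the other}
Put
\[W_i(n,\eta)=\{a_i^mf_i^j:\ m\in\Z,\ (1-\eta)n\le j\le n\}.\]
The following is our main estimate.

\begin{proposition}\label{key}
For every $\ve>0$ there are $\eta\in(0,1/2)$ and $\delta,T,n_0>0$ with the following property. Suppose that
\[\theta\in\Theta,\quad n\ge n_0,\quad\|x\|\le\sqrt n,\quad j\ge Tn,\quad d\big(z,\,f_1^na_2^{\lfloor s_2(\theta)j\rfloor}f_2^j\big)\le\delta j.\]
Then, with probability at least $1-\ve$, the bridge from $x$ to $z$ meets $W_1(n,\eta)$, and its first point in this set has slope within $\ve$ of $s_1(\theta)$. The same holds with the indices $1$ and $2$ exchanged.
\end{proposition}

\begin{proof}
The situation is symmetric in the indices, so we prove the first statement. Let $\Theta'\subset I$ be a compact arc containing $\Theta$ in its interior.

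\smallskip\noindent\emph{Step 1: an endpoint at comparable scale.}
Fix $\eta\in(0,1/2)$ and $T_1\ge2$. Suppose that
\[z=f_1^na_2^mf_2^j,\qquad T_1n\le j\le4T_1n,\qquad m/j=s_2(\tilde\theta)\]
for some $\tilde\theta=(\beta_1,\beta_2)\in\Theta'$. Write $\lambda_i=\lambda_i(\beta_i)$, $s^+=\max(s_1(\tilde\theta),0)$ and
\[V=\lambda_1n+\beta_2m+\lambda_2j.\]
In this step $C$ is independent of $\eta$ and $T_1$. The terms $o(n)$ may depend on $\eta$ and $T_1$, but are uniform in $x$ and $z$.

We first bound $D(x,z)$ from above. Put $m_1=\lfloor s_1(\tilde\theta)n\rfloor$. If $m_1\le0$, choose an integer $m_2$ such that $(-m_1,m_2)$ is within bounded distance of the ray spanned by the normal at $\tilde\theta$. Otherwise put $m_2=0$. In both cases $|m_2|\le Cn$, and
\[z=(a_1^{m_1}f_1^n)\,(a_1^{-m_1}a_2^{m_2})\,(a_2^{m-m_2}f_2^j).\]
By \eqref{excess} and \eqref{normal}, the stable lengths of the three factors are at most
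\[\beta_1m_1+\lambda_1n+C,\qquad-\beta_1m_1+\beta_2m_2+Cs^+n+C,\qquad\beta_2(m-m_2)+\lambda_2j+Cn/T_1.\]
For the last bound, note that the slope of the third factor is $s_2(\tilde\theta)+O(1/T_1)$. Adding the three bounds and using \eqref{shape}, we obtain
\begin{equation}\label{upper}
D(x,z)\le V+C(s^++1/T_1)n+o(n).
\end{equation}

Let $h_i$ be the height function of $A_i$. The flat $A_2$ fixes $\gamma_2$, which cuts $Y_1$. So $h_1$ is bounded on $A_2$, and likewise $h_2$ is bounded on $A_1$. By \eqref{height}, $h_1(z)=n+O(1)$ and $h_1(x)=O(\sqrt n)$. Apply Proposition \ref{barrier} to $A_1$ and $J=[(1-\eta)n,(1-\eta/2)n]$. With probability tending to $1$ as $n\to\infty$, the bridge meets $W_1(n,\eta)$, and every point $w=a_1^{m'}f_1^{j'}$ that it visits there satisfies
\begin{equation}\label{aligned}
D(x,w)+D(w,z)\le D(x,z)+\sqrt n.
\end{equation}

Fix such a point $w$. Then $d(w,z)\le CT_1n$, while $h_2(f_1^{-n}w)=O(1)$ and $h_2(f_1^{-n}z)=j+O(1)$. Apply Proposition \ref{barrier} to $A_2$, to the pair $f_1^{-n}w,\ f_1^{-n}z$, and to $J=[\eta n,2\eta n]$. For large $n$ it provides a point $w'=f_1^na_2^{m''}f_2^{j''}$ with $j''\in J$ and
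\[D(w,z)\ge D(w,w')+D(w',z)-\sqrt n.\]
We have $w^{-1}w'=f_1^{n-j'}(a_1^{-m'}a_2^{m''})f_2^{j''}$. Since $\tilde\theta\in\Omega_Q$ and $(\beta_2,\lambda_2)\in\Omega_{A_2}$, the lower bound in \eqref{shape} gives
\begin{align*}
D(x,w)&\ge\beta_1m'+\lambda_1n+E_{\beta_1}(w)-C\eta n-C\sqrt n,\\
D(w,w')&\ge-\beta_1m'+\beta_2m''-C\eta n,\\
D(w',z)&\ge\beta_2(m-m'')+\lambda_2j-C\eta n.
\end{align*}
Here $E_{\beta_1}$ refers to the flat $A_1$. The terms in $m'$ and $m''$ cancel in the sum. Comparing with \eqref{upper} and \eqref{aligned}, we get
\begin{equation}\label{refraction}
E_{\beta_1}(w)\le C(\eta+s^++1/T_1)n+o(n).
\end{equation}

\smallskip\noindent\emph{Step 2: the general case.}
By \eqref{excess} and \eqref{refraction}, there is $\ve_1\in(0,\ve/2)$ with the following property. If $\eta$, $s^+$ and $1/T_1$ are at most $\ve_1$, and $n$ is large, then the slope of $w$ is within $\ve/2$ of $s_1(\tilde\theta)$. Fix $\eta<\min(\ve_1,1/2)$.

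Next choose $\ve_2\in(0,\ve/2)$ so that, for every $\theta\in\Theta$, each number within $\ve_2$ of $s_2(\theta)$ equals $s_2(\tilde\theta)$ for some $\tilde\theta\in\Theta'$ with $|s_1(\tilde\theta)-s_1(\theta)|\le\ve_1$. By \eqref{signs}, this forces $s^+\le\ve_1$.

Let $\delta,T_0$ be given by Lemma \ref{descent} for $A_2$, $\Sigma=s_2(\Theta)$ and $\ve_2$. Since $\|f_1^{-n}x\|\le Cn$, we can fix $T_1\ge\max(2,1/\ve_1)$ such that $T_1n\ge T_0(1+\|f_1^{-n}x\|)$. Put $T=5T_1$, and apply that lemma to the pair $f_1^{-n}x,\ f_1^{-n}z$ with $t=T_1n$.

With probability at least $1-\ve/2$, the bridge from $x$ to $z$ visits a point to which Step 1 applies, with $|s_1(\tilde\theta)-s_1(\theta)|\le\ve_1$. For large $n$, the bridge from $x$ to such a point satisfies the conclusion with probability at least $1-\ve/2$. The conclusion is a hereditary event, so Lemma \ref{bridge}d) finishes the proof.
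\end{proof}

\section{End of the proof of Theorem \ref{main}: a recurrent ray}

In the symbols $a_k,f_k,s_k,\theta^k,\nu_k^\pm$ and $W_k(\cdot,\cdot)$, the index $k$ is now read modulo $2$.

Put $\delta_1=1$. Given $\delta_k$, put $\ve_k=\min\{2^{-k-1},\delta_k/(2\|a_k\|)\}$. Let $\eta_k,\delta_{k+1},T_k,n_0(k)$ be the constants given by Proposition \ref{key} for $\ve_k$. These are all fixed before we choose integers $n_k$ and set
\[g_0=e,\qquad g_k=f_1^{n_1}f_2^{n_2}\cdots f_k^{n_k}.\]
We choose the $n_k$ successively, with
\[n_k\ge\max\{n_0(k),\ \|g_{k-1}\|^2,\ 2T_{k-1}n_{k-1},\ 2/\ve_k\},\]
where the third term is omitted for $k=1$. We will impose finitely many further conditions on each $n_k$. Each of them holds as soon as $n_k$ is large enough in terms of the earlier choices.

For $\theta\in\Theta$ we define three sets:
\begin{itemize}
\item $\mathcal W_k=g_{k-1}W_k(n_k,\eta_k)$.
\item $Z_k^\theta$ consists of the points $g_{k-1}a_k^mf_k^j\in\mathcal W_k$ with $|m/j-s_k(\theta)|\le\ve_k$.
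\item $X_k^\theta$ consists of the points within distance $\delta_kj$ of $g_{k-1}a_k^{\lfloor s_k(\theta)j\rfloor}f_k^j$, for some integer $j\in[n_k/2,n_k]$.
\end{itemize}
The set $Z_k^\theta$ is finite, nonempty and contained in $X_k^\theta$. By \eqref{signs}, $g_k\in Z_k^{\theta^k}$.

\subsection{The ray}
Fix a metric on the Thurston compactification and a continuous positive homogeneous norm on measured foliations. By \eqref{fill}, there are compact neighborhoods $U_k\subset\PMF$ of $[\nu_k^+]$, depending only on the parity of $k$, on which $i(\cdot,\nu_{k+1}^-)>0$. Also $i(\varphi^+,\nu_k^-)>0$. Put $\omega_0=\nu_2^-$ and $\omega_k=g_k^{-1}\omega_0=f_k^{-n_k}\omega_{k-1}$. By \eqref{ns}, \eqref{thurston} and \eqref{fill}, we can require the following of $n_k$.

\begin{itemize}
\item[(R1)] The set $f_k^{n_k}(U_{k+1}\cup\{\varphi^+\})$ lies in $U_k$ and within $1/k$ of $[\nu_k^+]$. Its image under $g_{k-1}$ lies within $1/k$ of $g_{k-1}[\nu_k^+]$.
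\item[(R2)] The foliation $\omega_k$ has norm at least $k$, satisfies $i(\omega_k,\nu_{k+1}^+)>0$, and its class lies within $1/k$ of $[\nu_k^-]$.
\item[(R3)] For all $\theta\in\Theta$, the set $Z_k^\theta o$ lies within $1/k$ of $g_{k-1}[\nu_k^+]$.
\end{itemize}

By (R1), the compact sets $g_kU_{k+1}$ are nested and shrink to a point $\xi$. By (R1) and (R3),
\begin{equation}\label{toxi}
g_k\varphi^+\to\xi,\qquad y_ko\to\xi\ \text{ whenever }y_k\in Z_k^\theta.
\end{equation}
Along each parity of $k$, the pair $([\omega_k],g_k^{-1}\xi)$ converges to $([\nu_k^-],[\nu_{k+1}^+])$, which fills. Since filling is an open and $\Gamma$-invariant condition, $\omega_0$ and $\xi$ fill.

Represent $\xi$ by a measured foliation with $i(\omega_0,\xi)=1$. Let $\mathcal L(t)$ be the surface underlying the quadratic differential with vertical foliation $e^t\xi$ and horizontal foliation $e^{-t}\omega_0$. Then $\mathcal L$ is a Teichm\"uller geodesic.

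Let $t_k$ be the logarithm of the norm of $\omega_k$, so that $t_k\to\infty$. The pairs $(e^{-t_k}\omega_k,\,e^{t_k}g_k^{-1}\xi)$ have intersection number $1$, and their first member has norm $1$. So they converge, along each parity, to a filling pair. Hence $g_k^{-1}\mathcal L(t_k)$ is bounded in Teichm\"uller space. Thus $g_ko$ stays within bounded distance of $\mathcal L(t_k)$, and $\xi$ is recurrent.

\subsection{The Martin kernels}
Let $H_k(w)$ be the probability that the $\mu$-walk started at $e$ first enters $\mathcal W_k$ at $w$. For a point $K$ of the Martin compactification, regarded as a function on $\Gamma$, put
\[\Pi_k^\theta(K)=\sum_{w\in Z_k^\theta}H_k(w)K(w).\]
This is a finite sum, so it is continuous in $K$. If $K=K(\cdot,y)$, it is the $\PP_{e,y}$-probability of the hereditary event that the path meets $\mathcal W_k$ and first does so in $Z_k^\theta$. If $K$ is harmonic, it is the probability of the same event for the Doob transform of the walk by $K$.

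For $\theta\ne\theta'$ and large $k$, the sets $Z_k^\theta$ and $Z_k^{\theta'}$ are disjoint. For such $k$ we therefore have
\begin{equation}\label{disjoint}
\Pi_k^\theta+\Pi_k^{\theta'}\le1
\end{equation}
on the whole Martin compactification.

Let $y\in X_{k+1}^\theta$. Proposition \ref{key}, applied with $x=g_{k-1}^{-1}$ and $z=g_{k-1}^{-1}y$, gives $\Pi_k^\theta(K(\cdot,y))\ge1-\ve_k$. In particular, the bridge from $e$ to $y$ meets $X_k^\theta$ with probability at least $1-\ve_k$. By induction and Lemma \ref{bridge}d),
\begin{equation}\label{chain}
\Pi_k^\theta(K(\cdot,y))\ge1-\sum_{i=k}^{l-1}\ve_i\ge1-2^{-k}\qquad(y\in X_l^\theta,\ l>k).
\end{equation}

\begin{proof}[Proof of a)]
We have $g_l\in X_l^{\theta^l}$. A limit $K$ of $(g_l)$ would satisfy both $\Pi_k^{\theta^1}(K)\ge1-2^{-k}$ and $\Pi_k^{\theta^2}(K)\ge1-2^{-k}$ for all $k$. This contradicts \eqref{disjoint}.
\end{proof}

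\begin{proof}[Proof of b)]
Fix $\theta\in\Theta$, and let $K^\theta$ be an accumulation point of a sequence $y_l\in Z_l^\theta$. By \eqref{toxi} it lies in $\partial_{\mathcal M}\Gamma$, and by \eqref{chain} it satisfies $\Pi_k^\theta(K^\theta)\ge1-2^{-k}$ for all $k$.

We use two classical facts \cite[Section 24]{Wo}. First, $K^\theta$ is the barycenter of a probability measure on the minimal Martin boundary. Second, the Doob transform by a minimal point converges almost surely to that point.

The functions $1-\Pi_k^\theta$ are nonnegative and affine. By the first fact, there is a minimal point $\zeta^\theta$ with
\[\sum_k\big(1-\Pi_k^\theta(\zeta^\theta)\big)<\infty.\]
By \eqref{disjoint}, the points $\zeta^\theta$, $\theta\in\Theta$, are pairwise distinct. By the Borel--Cantelli lemma, the Doob transform by $\zeta^\theta$ almost surely visits $Z_k^\theta$ for all large $k$. By the second fact, $\zeta^\theta$ is the limit of a sequence $y_k\in Z_k^\theta$. Finally, $y_ko\to\xi$ by \eqref{toxi}.
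\end{proof}

\begin{proof}[Proof of c)]
The first assertion is contained in \eqref{toxi}. We claim that, if $n_l$ is large enough, then for every $m\ge0$ the bridge from $e$ to $g_l\varphi^m$ meets $X_l^{\theta^l}$ with probability at least $1-\ve_l$. This is our last condition on $n_l$.

Put $t=\delta_ln_l/(4\|\varphi\|)$. If $m\le4t$, the endpoint itself lies in $X_l^{\theta^l}$. Suppose that $m>4t$, and use Section \ref{geom} with $A=\langle\varphi\rangle$. The powers of $f_l$ fix a curve, so their heights are bounded. By \eqref{height}, the height of $g_l^{-1}=f_l^{-n_l}g_{l-1}^{-1}$ is $O(\|g_{l-1}\|+1)=O(\sqrt{n_l})$. This is less than $t$ for large $n_l$. Moreover, $d(g_l^{-1},\varphi^m)\le Rm/4$, where $R$ depends on $\delta_l$ but not on $n_l$.

By Proposition \ref{barrier}, outside an event of probability $Ce^{-cm}$ the bridge from $e$ to $g_l\varphi^m$ visits some $g_l\varphi^{m'}$ with $m/4\le m'\le m/2$. Using Lemma \ref{bridge}d), repeat this until the exponent is at most $4t$. The total failure probability is at most $Ce^{-ct}$, with $c,C$ independent of $n_l$. This proves the claim.

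The claim, Lemma \ref{bridge}d) and \eqref{chain} give
\[\Pi_k^{\theta^l}\big(K(\cdot,g_l\varphi^m)\big)\ge1-\sum_{i=k}^{l}\ve_i\ge1-2^{-k}\qquad(l>k,\ m\ge0).\]
By continuity, the same bound holds at $\zeta_l$. As in a), the sequence $(\zeta_l)$ cannot converge.
\end{proof}

\section{Application: simple random walks}

\begin{proof}[Proof of Theorem \ref{dense}]
Choose distinct disjoint curves $\gamma_1,\gamma_2$ as follows. If $S$ has positive genus, take both nonseparating. If $S$ has genus zero, let each bound a twice punctured disc. This is possible because $3g-3+p\ge2$, and the two curves lie in one $\Gamma$-orbit. Put
\[a_1=T_{\gamma_1},\qquad a_2=T_{\gamma_2}^{-1},\qquad s=(a_1a_2)^L,\qquad\mu=(1-\ve)\mu_0+\tfrac\ve2(\delta_s+\delta_{s^{-1}}).\]
Since $\mu(s)\ge\ve/2$, we have
\begin{equation}\label{cheap}
\ell(a_1a_2)\le L^{-1}\log(2/\ve).
\end{equation}

We now bound $\ell(a_1)$ from below, independently of $L$. There is a homogeneous quasimorphism $q:\Gamma\to\R$ with $q(a_1)\ne0$. This follows from the theorem of Bestvina, Bromberg and Fujiwara \cite[Theorem A]{BBF}, which extends work of Endo and Kotschick \cite{EK}. Homogeneous quasimorphisms are invariant under conjugation and additive on commuting elements, so $q(s)=0$. Let $B$ be the sum of the defect of $q$ and the maximum of $|q|$ on the support of $\mu_0$. Then every $\mu$-path from $e$ to $a_1^k$ has at least $k|q(a_1)|/B$ steps.

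Let $P_0$ be the Markov operator of $\mu_0$. Then
\[\|(I+P)/2\|\le\rho:=(1-\ve)\|(I+P_0)/2\|+\ve<1.\]
The Green operator of $\mu$ is $\frac12\sum_n((I+P)/2)^n$, so $\G(e,a_1^k)\le C\rho^{\,k|q(a_1)|/B}$. Hence
\[\ell(a_1)\ge|q(a_1)|\,B^{-1}\log(1/\rho)>0.\]
This bound does not depend on $L$. Together with \eqref{cheap}, it gives $(*)$ for all large $L$. If $\mu_0$ is uniform on a symmetric generating set with $r$ elements, take $\ve=2/(r+2)$. For large $L$, the measure $\mu$ is then uniform on the enlarged set.

It remains to prove openness. Let $\mu,\mu'$ have the same support, with $e^{-\eta}\mu\le\mu'\le e^\eta\mu$. By Lemma \ref{bridge}a), paths of length at most $C(\|g\|+1)$ carry at least half of $\G(e,g)$. Here $C$ is locally uniform in the measure, because $\|(I+P)/2\|$ and the smallest weight vary continuously. Comparing the weights of these paths, in both directions, gives $|\ell_\mu(g)-\ell_{\mu'}(g)|\le C\eta\|g\|$. Thus $\ell_\mu(g)$ is continuous in $\mu$, and $(*)$ is open.
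\end{proof}

Condition $(*)$ was used only to produce the arc $I$. This leaves the following open.

\medskip
\noindent{\bf Questions.}
\begin{itemize}
\item[a)] Is there an admissible measure on $\mathrm{Mod}(S)$ for which the recurrent foliations do embed in the Martin boundary? By Theorem \ref{main}, its stable Green length would be additive on all pairs $a_1,a_2$ considered in $(*)$.
\item[b)] Does the simple random walk on the Humphries generators satisfy $(*)$?
\end{itemize}

\begin{thebibliography}{GGPY}

\bibitem[An]{An} A. Ancona, Positive harmonic functions and hyperbolicity, in \emph{Potential theory: surveys and problems}, Lecture Notes in Math. 1344, Springer, 1988, 1--23.

\bibitem[Be]{Be} J. Behrstock, Asymptotic geometry of the mapping class group and Teichm\"uller space, Geom. Topol. 10 (2006), 1523--1578.

\bibitem[BBF]{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, Stable commutator length on mapping class groups, Ann. Inst. Fourier 66 (2016), 871--898.

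\bibitem[BB]{BB} S. Blach\`ere and S. Brofferio, Internal diffusion limited aggregation on discrete groups having exponential growth, Probab. Theory Related Fields 137 (2007), 323--343.

\bibitem[CDG]{CDG} M. Cordes, M. Dussaule and I. Gekhtman, An embedding of the Morse boundary in the Martin boundary, arXiv:2004.14624.

\bibitem[CK]{CK} C. Croke and B. Kleiner, The geodesic flow of a nonpositively curved graph manifold, Geom. Funct. Anal. 12 (2002), 479--545.

\bibitem[DR]{DR} M. Duchin and K. Rafi, Divergence of geodesics in Teichm\"uller space and the mapping class group, Geom. Funct. Anal. 19 (2009), 722--742.

\bibitem[EK]{EK} H. Endo and D. Kotschick, Bounded cohomology and non-uniform perfection of mapping class groups, Invent. Math. 144 (2001), 169--175.

\bibitem[GM]{GM} F. Gardiner and H. Masur, Extremal length geometry of Teichm\"uller space, Complex Variables Theory Appl. 16 (1991), 209--237.

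\bibitem[GGPY]{GGPY} I. Gekhtman, V. Gerasimov, L. Potyagailo and W. Yang, Martin boundary covers Floyd boundary, Invent. Math. 223 (2021), 759--809; arXiv:1708.02133.

\bibitem[HM]{HM} J. Hubbard and H. Masur, Quadratic differentials and foliations, Acta Math. 142 (1979), 221--274.

\bibitem[Iv]{Iv} N. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem[KM]{KM} V. Kaimanovich and H. Masur, The Poisson boundary of the mapping class group, Invent. Math. 125 (1996), 221--264.

\bibitem[Ke]{Ke} H. Kesten, Full Banach mean values on countable groups, Math. Scand. 7 (1959), 146--156.

\bibitem[LY]{LY} K. Liu and W. Yang, Ancona inequalities along generic geodesic rays, arXiv:2509.11279.

\bibitem[Ma]{Ma} H. Masur, Hausdorff dimension of the set of nonergodic foliations of a quadratic differential, Duke Math. J. 66 (1992), 387--442.

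\bibitem[MM1]{MM1} H. Masur and Y. Minsky, Geometry of the complex of curves I: Hyperbolicity, Invent. Math. 138 (1999), 103--149.

\bibitem[MM2]{MM2} H. Masur and Y. Minsky, Geometry of the complex of curves II: Hierarchical structure, Geom. Funct. Anal. 10 (2000), 902--974.

\bibitem[MS]{MS} P. Mathieu and A. Sisto, Deviation inequalities for random walks, Duke Math. J. 169 (2020), 961--1036.

\bibitem[NS]{NS} P. Ney and F. Spitzer, The Martin boundary for random walk, Trans. Amer. Math. Soc. 121 (1966), 116--132.

\bibitem[RV]{RV} K. Rafi and Y. Verberne, Geodesics in the mapping class group, arXiv:1810.12489.

\bibitem[Wo]{Wo} W. Woess, \emph{Random walks on infinite graphs and groups}, Cambridge Tracts in Math. 138, Cambridge Univ. Press, 2000.

\end{thebibliography}
\end{document}
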